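\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\app}{{\rm app}}
\newcommand{\ii}{{\rm i}}

\begin{document}

\begin{center}
{\Large\bf Nested two-flavor formulas for three-flavor neutrino oscillation
probabilities in matter, with a uniform error bound}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive closed formulas for three-flavor neutrino oscillation probabilities
in matter by inserting one two-flavor eigenvalue formula into another, with
energy-independent constants. No iteration is needed, and the error is of order
$\alpha^8\sin^2\theta_{13}$, where $\alpha\approx0.03$ is the ratio of the solar
and atmospheric mass-squared differences. We prove that the approximate
probabilities are the exact ones for a matter density shifted by a relative
amount below an explicit constant $\kappa$, with $\kappa<3.4\times10^{-17}$ at
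the best-fit oscillation parameters. This holds at every energy, in both mass
orderings, and for neutrinos and antineutrinos. For the density of the Earth's
crust, all probabilities are therefore accurate to $10^{-16}$ at baselines up to
$10^4~{\rm km}$. The worst-case eigenvalue error is more than eight orders of
magnitude below that of the NuFast algorithm with one Newton step, and it is
also below that with two steps. A mapping to the effective mixing parameters
follows with the same guarantee.
\end{abstract}

\section{Introduction}

Three-flavor neutrino oscillations depend on two mass-squared differences
$\Delta_{ji}\equiv m_j^2-m_i^2$ and on the lepton mixing matrix
\begin{equation}
U=O_{23}(\theta_{23})\,\Gamma\,O_{13}(\theta_{13})\,\Gamma^\dagger\,
O_{12}(\theta_{12})\;,\qquad \Gamma={\rm diag}(1,1,e^{\ii\delta})\;.
\end{equation}
Here $O_{ij}(\theta)$ is the real rotation with $\sin\theta$ in the entry
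$(i,j)$, and we write $s_{ij}\equiv\sin\theta_{ij}$ and
$c_{ij}\equiv\cos\theta_{ij}$. The sign of $\Delta_{31}$ distinguishes the
normal mass ordering (NMO) from the inverted one (IMO). Reactor, accelerator and
atmospheric experiments cover energies from a few MeV to about $100~{\rm GeV}$
and baselines up to the diameter of the Earth. Over this range the matter
effect~\cite{MSW} varies from a small correction to the dominant term, and it
passes through two resonances.

For a constant density there are two kinds of analytical treatment. The first is
exact. The eigenvalues are trigonometric roots of a cubic~\cite{exact}, the
probabilities follow from them~\cite{KTY,Rosetta}, and the effective parameters
obey the Naumov and Toshev relations~\cite{NT}. The trigonometric roots, however,
hide the two resonances and even the vacuum limit.

The second kind uses the smallness of $\alpha\equiv\Delta_{21}/\Delta_*$, where
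$\Delta_*\equiv\eta\Delta_{31}+(1-\eta)\Delta_{32}$. Following the early
expansions~\cite{series}, Li, Zhang, Zhou and Zhu~\cite{LZZZ} obtained formulas
that remain regular at both resonances and are simplest for $\eta=c_{12}^2$. Up
to $10^4~{\rm km}$ they found absolute errors below $10^{-3}$ for NMO and
$10^{-4}$ for IMO, and their parameter mapping gains one or two further orders of
magnitude. Denton, Minakata and Parke (DMP)~\cite{DMP} used successive rotations,
which can be continued to higher accuracy~\cite{Fibonacci}. Their eigenvalues
have errors of ${\cal O}(\alpha^2)$, or ${\cal O}(\alpha^4)$ after second-order
corrections, and can be inserted into exact probability formulas~\cite{Rosetta}.
A recent calculation of this type reports absolute errors of about
$2\times10^{-6}$ for DUNE~\cite{DOlivo}.

The present benchmark is NuFast~\cite{NuFast,NuFastEarth}, which refines one DMP
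eigenvalue by Newton's method and derives everything else from it. For DUNE its
reported fractional errors are below $10^{-4}$ without iteration and about five
orders of magnitude smaller after one step. Two steps reach double precision. A
Halley step has also been considered~\cite{Halley}. In these works the accuracy
of the probabilities is assessed by power counting and numerical comparison.

In this paper we strengthen the three criteria of Ref.~\cite{LZZZ}, namely
range of validity, simplicity and accuracy, as follows.
\begin{enumerate}
\item The error has a proven bound that does not depend on the energy.
\item The formulas are explicit in the vacuum parameters and require no
iteration. They are exact in vacuum and exactly unitary.
\item At the measured parameters, the truncation error for terrestrial baselines
is at the level of double-precision rounding or below.
\end{enumerate}
Several of our tools are known. Deriving all quantities from one eigenvalue is
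the strategy of Ref.~\cite{NuFast}, and the eigenvalues of the $\mu$--$\tau$
block were used in Ref.~\cite{Rosetta}. From numerical linear algebra we take the
arrowhead form~\cite{Borges}, rational models of the secular
equation~\cite{BNS}, and the idea of regarding approximate eigenvalues as exact
for a nearby matrix~\cite{GE}. To our knowledge, the nested formula in
Eq.~(\ref{eq:main}) and the bounds in Eqs.~(\ref{eq:bound}) and (\ref{eq:dP}) are
new.

Section 2 expresses all probabilities exactly in terms of one eigenvalue. Section
3 gives the approximation, its accuracy, a comparison with earlier methods and
the parameter mapping. We summarize in Section 4. Three appendices contain the
estimates that complete the proofs.

\section{General Formalism}

The effective Hamiltonian in the flavor basis is
\begin{equation}
\widetilde H_{\rm f}=\frac{1}{2E}\,U\,{\rm diag}(m_1^2,m_2^2,m_3^2)\,U^\dagger
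+{\rm diag}(V,0,0)\;,\qquad V=\sqrt2\,G_{\rm F}N_e\;,
\end{equation}
with $V\to-V$ and $\delta\to-\delta$ for antineutrinos. We fix $\eta=c_{12}^2$,
so that $\Delta_*$ is the $\Delta m^2_{ee}$ of Ref.~\cite{NPZ}, and define
\begin{equation}
\widehat A\equiv\frac{2EV}{\Delta_*}\;,\qquad
F_*\equiv\frac{\Delta_*L}{4E}\;,\qquad
\alpha_{\rm s}\equiv\alpha s_{12}c_{12}\;,\qquad
\alpha_{\rm c}\equiv\alpha\cos2\theta_{12}\;.
\end{equation}
Throughout the paper $\widehat A$, $\theta_{23}$ and $\delta$ are arbitrary, and
we assume only
\begin{equation}
0<|\alpha|\le0.04\;,\qquad 0<s_{13}^2\le0.03\;,\qquad 0<\theta_{12}<\pi/2\;.
\label{eq:domain}
\end{equation}
This region contains the $3\sigma$ ranges~\cite{fit} for both mass orderings.

\subsection{Arrowhead Hamiltonian}

The matrix $O_{23}(\theta_{23})\Gamma$ commutes with the matter term. After
removing it and subtracting $(m_1^2+s_{12}^2\Delta_{21})/(2E)$, the Hamiltonian
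becomes $\Delta_*M/(2E)$ with
\begin{equation}
M=\begin{pmatrix}
\widehat A+s_{13}^2 & c_{13}\alpha_{\rm s} & s_{13}c_{13}\\
c_{13}\alpha_{\rm s} & \alpha_{\rm c} & -s_{13}\alpha_{\rm s}\\
s_{13}c_{13} & -s_{13}\alpha_{\rm s} & c_{13}^2
\end{pmatrix}.
\label{eq:M}
\end{equation}
The lower $2\times2$ block is independent of the energy. It is diagonalized by
$O_{23}(-\omega)$ and has eigenvalues $\xi$ and $\xi+G$, where $G>0$,
$|\omega|<\pi/4$ and
\begin{equation}
G\cos2\omega=c_{13}^2-\alpha_{\rm c}\;,\qquad
G\sin2\omega=2s_{13}\alpha_{\rm s}\;,\qquad
\xi=\tfrac12\,(c_{13}^2+\alpha_{\rm c}-G)\;.
\label{eq:G}
\end{equation}
Up to a multiple of the identity we thus have
\begin{equation}
\widetilde H_{\rm f}=\frac{G\Delta_*}{2E}\,WNW^\dagger\;,\qquad
W=O_{23}(\theta_{23})\,\Gamma\,O_{23}(-\omega)\;,\qquad
N=\begin{pmatrix}x&g_1&g_2\\ g_1&0&0\\ g_2&0&1\end{pmatrix},
\end{equation}
where $x=x_0+\widehat A/G$, $x_0=(s_{13}^2-\xi)/G$ and
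\begin{equation}
g_1=\frac{c_{13}}{G}\,(\alpha_{\rm s}\cos\omega+s_{13}\sin\omega)\;,\qquad
g_2=\frac{c_{13}}{G}\,(s_{13}\cos\omega-\alpha_{\rm s}\sin\omega)\;.
\label{eq:g}
\end{equation}
The spectrum is controlled by two small positive constants,
\begin{equation}
p\equiv g_1^2\approx\alpha_{\rm s}^2/c_{13}^6\;,\qquad
q\equiv g_2^2\approx\tan^2\theta_{13}\;.
\end{equation}
Indeed, $\det(\lambda-N)=\lambda(\lambda-1)[f(\lambda)-x]$ with
\begin{equation}
f(\lambda)\equiv\lambda-\frac{p}{\lambda}-\frac{q}{\lambda-1}\;.
\label{eq:f}
\end{equation}
On $(1,\infty)$ the function $f$ rises from $-\infty$ to $+\infty$ with $f'>1$.
Hence $N$ has exactly one eigenvalue above $1$, which we call $\lambda$. In either
mass ordering it belongs to the third mass eigenstate. Its vacuum value is
$\lambda_0=(1-\xi)/G$, so that $f(\lambda_0)=x_0$.

\subsection{Oscillation Probabilities}

Because $x=f(\lambda)$, we can use $\lambda$ in place of $\widehat A$ as the
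independent variable. The corresponding eigenvector is
${\bf v}=(1,\,g_1/\lambda,\,g_2/(\lambda-1))^{\rm T}$. After normalization it is
the last column of $O_{23}(\zeta)O_{13}(\widetilde\theta_{13})$, where
$|\zeta|<\pi/2$ and
\begin{equation}
\cot^2\widetilde\theta_{13}=\frac{p}{\lambda^2}+\frac{q}{(\lambda-1)^2}\;,
\qquad \tan\zeta=\frac{g_1(\lambda-1)}{g_2\lambda}\;.
\label{eq:13}
\end{equation}
These two rotations split off the eigenvalue $\lambda$ and leave a $2\times2$
block. With
\begin{equation}
t\equiv\frac p\lambda+\frac q{\lambda-1}\;,
\label{eq:t}
\end{equation}
the block has trace $x+1-\lambda=1-t$ and determinant $\det N/\lambda=-p/\lambda$.

Its entries are found as follows. After $O_{23}(\zeta)$ alone, the $(2,2)$ entry
is $\sin^2\zeta$ and the $(2,3)$ entry is $-\sin\zeta\cos\zeta$. The second
rotation must remove the latter, so the $(1,2)$ entry is
$\sin\zeta\cos\zeta\cot\widetilde\theta_{13}$ before that rotation and
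$\sin\zeta\cos\zeta/\sin\widetilde\theta_{13}$ after it. The block is therefore
diagonalized by $O_{12}(\widetilde\theta_{12})$, with eigenvalues
$(1-t\mp\epsilon)/2$, where
\begin{equation}
\epsilon={\rm sgn}(\Delta_*)\sqrt{(1-t)^2+\frac{4p}{\lambda}}\;,\qquad
\cos2\widetilde\theta_{12}=\frac{t-\cos2\zeta}{\epsilon}\;,\qquad
\sin2\widetilde\theta_{12}=\frac{\sin2\zeta}{\epsilon\sin\widetilde\theta_{13}}\;.
\label{eq:12}
\end{equation}
The effective mixing matrix is
$\widetilde U=K\,O_{13}(\widetilde\theta_{13})\,O_{12}(\widetilde\theta_{12})$
with $K=O_{23}(\theta_{23})\Gamma O_{23}(\psi)$ and $\psi\equiv\zeta-\omega$.
Explicitly,
\begin{equation}
K_{\mu2}=c_{23}\cos\psi-s_{23}e^{\ii\delta}\sin\psi\;,\qquad
K_{\mu3}=c_{23}\sin\psi+s_{23}e^{\ii\delta}\cos\psi\;,
\end{equation}
and $K_{\tau i}$ follows from $K_{\mu i}$ by $\theta_{23}\to\theta_{23}+\pi/2$.

Define the phases $\widetilde F_-=GF_*\epsilon$ and
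$\widetilde F_+=GF_*(2\lambda-1+t)$, and let
\begin{equation}
X=\cos\widetilde F_-+\ii\cos2\widetilde\theta_{12}\sin\widetilde F_-\;,\qquad
Y=-\ii\sin2\widetilde\theta_{12}\sin\widetilde F_-\;,\qquad
Z=e^{-\ii\widetilde F_+}\;.
\end{equation}
Up to a common phase, the block evolves with
$\left(\begin{smallmatrix}X&Y\\ Y&X^*\end{smallmatrix}\right)$ and the third
state with $Z$. Rotating back to the flavor basis, we obtain for
$\widetilde P_{\alpha\beta}\equiv\widetilde P(\nu_\alpha\to\nu_\beta)$
\begin{align}
\widetilde P_{ee}&=\big|\,\widetilde c_{13}^{\,2}X+\widetilde s_{13}^{\,2}Z\,\big|^2\;,
\nonumber\\
\widetilde P_{\mu e}&=\widetilde c_{13}^{\,2}\,
\big|\,\widetilde s_{13}K_{\mu3}^*(Z-X)+K_{\mu2}^*Y\,\big|^2\;,
\label{eq:P}\\
\widetilde P_{\tau\mu}&=\big|\,K_{\mu3}K_{\tau3}^*
(\widetilde s_{13}^{\,2}X+\widetilde c_{13}^{\,2}Z-X^*)
-\widetilde s_{13}(K_{\mu3}K_{\tau2}^*+K_{\mu2}K_{\tau3}^*)\,Y\,\big|^2\;.
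\nonumber
\end{align}
The other channels follow from unitarity and
$\widetilde P_{\alpha\beta}(\delta)=\widetilde P_{\beta\alpha}(-\delta)$. The
angles can also be avoided. With
$\Pi={\bf v}{\bf v}^{\rm T}/({\bf v}^{\rm T}{\bf v})$ and $x=f(\lambda)$, the
evolution matrix is, up to the same phase,
\begin{equation}
S=W\Big\{Z\,\Pi+(1-\Pi)\Big[\cos\widetilde F_-
-\ii\,(2N-1+t)\,\frac{\sin\widetilde F_-}{\epsilon}\Big]\Big\}W^\dagger\;,
\label{eq:S}
\end{equation}
which needs only one further square root, $\epsilon$, once $\lambda$ is known.

Eqs.~(\ref{eq:13})--(\ref{eq:S}) contain the matter potential only through
$\lambda$. Consequently, if \emph{any} number $\lambda_\app>1$ is inserted for
$\lambda$, they give the exact results for the potential
$\widehat A'=2EV'/\Delta_*$ defined by
\begin{equation}
f(\lambda_\app)=x_0+\widehat A'/G\;.
\label{eq:Aprime}
\end{equation}
It remains to find a simple $\lambda_\app$ for which $V'$ is very close to $V$.

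\section{Analytical Results}

\subsection{Approximate Formulas}

A two-flavor problem leads to an equation $y-g/y=b$ with $g>0$, whose positive
root is $y=(b+\sqrt{b^2+4g})/2$. We approximate $f$ by the composition of two
such functions, which can be inverted one after the other. For $\ell>D$, let
\begin{equation}
y(\ell)=\ell-\frac r\ell-w_0\;,\qquad
\Phi(\ell)=y(\ell)-\frac{q'}{y(\ell)}\;,\qquad
\Lambda(\ell)=z+\ell-\frac{r_0}{\ell}\;.
\label{eq:maps}
\end{equation}
The aim is to make $f(\Lambda(\ell))-\Phi(\ell)$ almost constant.

The function $\Phi$ has poles at $\ell=D$, $0$ and $-r/D$. The first will
reproduce the atmospheric pole of $f$ exactly. The other two have weights of about
$p$ and $pq$, lie a distance of about $p$ apart, and together represent the solar
pole. Matching their total weight and their center leaves an error of order
$p^3q$, caused by their spread. The small term $r_0/\ell$ in $\Lambda$ gives the
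solar pole of $f(\Lambda(\ell))$ the same spread, and so reduces the error to
order $p^4q$. The constants that achieve this are
\begin{equation}
\begin{aligned}
&k=\frac{p}{(1+q)^2}\;, && r_0=qk^2\;, &&
D=1-qk+\frac{1-4q+q^2}{1+q}\,r_0\;,\\
&z=1-D+\frac{r_0}{D}\;, && w_0=D-\frac rD\;, &&
\sigma=\frac{q}{D^2+r_0+q}\;,\\
&r=r_0+(1-\sigma)p\;,\quad && q'=q+\sigma p\;.\quad
\end{aligned}
\label{eq:const}
\end{equation}
As $\ell$ runs over $(D,\infty)$, the functions $y$, $\Phi$ and $\Lambda$ increase
over $(0,\infty)$, $(-\infty,\infty)$ and $(1,\infty)$, respectively. The vacuum
corresponds to $\Lambda(\ell_0)=\lambda_0$, which gives two more constants,
\begin{equation}
\ell_0=\tfrac12\Big[\lambda_0-z+\sqrt{(\lambda_0-z)^2+4r_0}\,\Big]\;,\qquad
b_0=\Phi(\ell_0)\;.
\label{eq:b0}
\end{equation}

We now solve $\Phi(\ell)=b_0+\widehat A/G$ and set $\lambda_\app=\Lambda(\ell)$.
With $w\equiv\ell-r/\ell$ we have $2\ell=\sqrt{w^2+4r}+w$ and
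$2r/\ell=\sqrt{w^2+4r}-w$. Hence
\begin{equation}
\boxed{\;
\begin{aligned}
b&=b_0+\widehat A/G\;,\qquad
w=w_0+\tfrac12\Big(b+\sqrt{b^2+4q'}\,\Big)\;,\\
\lambda_\app&=z+\frac{r+r_0}{2r}\,w+\frac{r-r_0}{2r}\sqrt{w^2+4r}\;.
\end{aligned}\;}
\label{eq:main}
\end{equation}
Our approximate probabilities $\widetilde P^{\,\app}_{\alpha\beta}$ are
Eq.~(\ref{eq:P}) evaluated at $\lambda=\lambda_\app$. The same expressions serve
both mass orderings and both signs of $V$. The inner square root describes the
atmospheric resonance, and the outer one the repulsion from the solar sector.

\subsection{Accuracy of the Formulas}

The remainder $R(\ell)\equiv f(\Lambda(\ell))-\Phi(\ell)-z-w_0$ can be computed
exactly. From Eqs.~(\ref{eq:maps}) and (\ref{eq:const}),
\begin{equation}
\Lambda-1=\frac{(\ell-D)(\ell+r_0/D)}{\ell}\;,\qquad
y=\frac{(\ell-D)(\ell+r/D)}{\ell}\;.
\label{eq:factor}
\end{equation}
With $\bar q\equiv\sigma/(1-\sigma)$ we also have $q=\bar q(D^2+r_0)$ and
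$q'=\bar q(D^2+r)$, so that
\begin{equation}
\frac{q}{\Lambda-1}=\frac{\bar qD^2}{\ell-D}+\frac{\bar qr_0}{\ell+r_0/D}\;,
\qquad
\frac{q'}{y}=\frac{\bar qD^2}{\ell-D}+\frac{\bar qr}{\ell+r/D}\;.
\label{eq:pf}
\end{equation}
The pole at $\ell=D$ cancels in
$R=(r-r_0)/\ell-p/\Lambda+q'/y-q/(\Lambda-1)$. Put
\begin{equation}
u=\frac1\ell\;,\quad B=\frac{r+r_0}{D}\;,\quad C=\frac{rr_0}{D^2}\;,\quad
Q_1=1+Bu+Cu^2\;,\quad Q_2=1+zu-r_0u^2\;.
\end{equation}
Using $r-r_0=(1-\sigma)p$, we find
\begin{equation}
R=pu\Big[1-\sigma+\frac{\sigma}{Q_1}-\frac1{Q_2}\Big]
=p\,\frac{n_2u^2+n_3u^3+n_4u^4+n_5u^5}{Q_1Q_2}\;,
\label{eq:R}
\end{equation}
where
\begin{equation}
\begin{aligned}
n_2&=z-\sigma B\;, & n_3&=(1-\sigma)zB-r_0-\sigma C\;,\\
n_4&=(1-\sigma)(zC-r_0B)\;,\quad & n_5&=-(1-\sigma)r_0C\;.
\end{aligned}
\label{eq:n}
\end{equation}
The values of $r_0$ and $D$ in Eq.~(\ref{eq:const}) are the first terms of the
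solution of $n_2=n_3=0$ in powers of $k$. Appendix A shows that
\begin{equation}
|n_2|\le6\,q^2k^3\;,\quad |n_3|\le8.1\,q^2k^3\;,\quad
|n_4|\le1.001\,qk^3\;,\quad |n_5|\le10^{-7}qk^3\;.
\label{eq:nbound}
\end{equation}

By Eq.~(\ref{eq:Aprime}) and the definition of $\ell$,
\begin{equation}
\widehat A/G=\Phi(\ell)-\Phi(\ell_0)\;,\qquad
(\widehat A'-\widehat A)/G=R(\ell)-R(\ell_0)\;.
\label{eq:shift}
\end{equation}
These two differences are estimated in Appendix B, which proves our central
result. \emph{For all parameters in the region (\ref{eq:domain}) and all real
$\widehat A$, the approximate probabilities equal, at every baseline, the exact
ones for a potential $V'$, and}
\begin{equation}
\boxed{\;|V'-V|\le\kappa\,|V|\;,\qquad
|\lambda_\app-\lambda|\le1.6\,\kappa\;,\qquad \kappa\equiv p^4q\;.\;}
\label{eq:bound}
\end{equation}
In particular, the approximation is exact in vacuum, and the probabilities are
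nonnegative and sum exactly to one. Appendix C converts Eq.~(\ref{eq:bound}) into
a bound for all nine channels,
\begin{equation}
\Big|\widetilde P^{\,\app}_{\alpha\beta}-\widetilde P_{\alpha\beta}\Big|
\le\frac{\kappa}{2}\,|V|L\;,\qquad
\Big|\sqrt{\widetilde P^{\,\app}_{\alpha\beta}}-\sqrt{\widetilde P_{\alpha\beta}}\Big|
\le\frac{\kappa}{2}\,|V|L\;.
\label{eq:dP}
\end{equation}
The right-hand side does not contain the energy. It depends on the path only
through the electron column density, however many oscillations take place. For a
layered medium one multiplies the matrices (\ref{eq:S}), and Eq.~(\ref{eq:dP})
holds with $|V|L$ replaced by $\int|V|\,{\rm d}l$.

For a direct comparison we use the best-fit values~\cite{fit} adopted in
Ref.~\cite{LZZZ}. They are $s_{12}^2=0.297$ and
$\Delta_{21}=7.37\times10^{-5}~{\rm eV}^2$, together with $s_{13}^2=0.0214$
$(0.0218)$ and $\Delta_{31}=2.537$ $(-2.423)\times10^{-3}~{\rm eV}^2$ for NMO
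(IMO). Eqs.~(\ref{eq:G}) and (\ref{eq:g}) then give $G\approx0.967$ $(0.990)$,
$p\approx1.96$ $(1.98)\times10^{-4}$ and $q\approx0.0224$ $(0.0217)$. In both
orderings,
\begin{equation}
\kappa<3.4\times10^{-17}\;.
\end{equation}
This is less than the unit roundoff $2^{-53}\approx1.1\times10^{-16}$ of double
precision. Over the whole region (\ref{eq:domain}) one has
$\kappa<2.5\times10^{-15}$.

Table~\ref{tab:P} lists the resulting bounds. In the range of energies and
baselines where Ref.~\cite{LZZZ} found errors below $10^{-3}$, ours are below
$10^{-16}$. The second inequality in Eq.~(\ref{eq:dP}) also controls fractional
errors. At $1300~{\rm km}$ they are below $3\times10^{-15}$ whenever
$\widetilde P_{\alpha\beta}\ge10^{-4}$.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\hline\hline
$L$ (km) & $53$ & $295$ & $1300$ & $10^4$\\ \hline
Bound on the absolute error & $5\times10^{-19}$ & $2.8\times10^{-18}$ &
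$1.3\times10^{-17}$ & $9.4\times10^{-17}$\\
\hline\hline
\end{tabular}
\caption{Eq.~(\ref{eq:dP}) at the best-fit parameters, for
$\rho=2.8~{\rm g~cm^{-3}}$ and electron fraction $0.5$, where
$|V|<5.5\times10^{-4}~{\rm km}^{-1}$. Each entry holds for all energies, all
channels and both mass orderings.}
\label{tab:P}
\end{table}

\subsection{Comparison with Previous Approximations}

NuFast also constructs the probabilities from one eigenvalue, so the two methods
can be compared at that step. The characteristic polynomial of $M$ is
\begin{equation}
\det(\mu-M)=(\mu-\alpha_{\rm c})\big[\mu^2-(1+\widehat A)\mu+\widehat Ac_{13}^2\big]
-\alpha_{\rm s}^2\,(\mu-1-\widehat As_{13}^2)\;.
\label{eq:char}
\end{equation}
The larger root of the square bracket is the leading eigenvalue of
Refs.~\cite{LZZZ,DMP} and the starting value of NuFast. At $\widehat A=1$ it
equals $1+s_{13}$. To leading order in $\alpha$, the polynomial at this point is
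$-\alpha_{\rm s}^2s_{13}(1-s_{13})$, and the distances to the other two roots are
$d_1=2s_{13}$ and $d_2=1+s_{13}$. The starting error is therefore
\begin{equation}
e_0\simeq-\frac{\alpha_{\rm s}^2\,(1-s_{13})}{2(1+s_{13})}\;.
\label{eq:e0}
\end{equation}
Let $\Sigma=1/d_1+1/d_2\approx4.3$. To leading order, a Newton step maps an error
$e$ to $\Sigma e^2$, and a Halley step maps it to
$[\Sigma^2-1/(d_1d_2)]\,e^3$. The eigenvalue of $M$ is $\xi+G\lambda$, so our
error in the same units is at most $1.6\,G\kappa$.

\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\hline\hline
Method & Square roots & Divisions & Order & Error\\ \hline
DMP & 1 & 0 & $\alpha^2$ & $7\times10^{-5}$\\
DMP $+$ one Newton step & 1 & 1 & $\alpha^4$ & $2\times10^{-8}$\\
DMP $+$ one Halley step & 1 & 1 & $\alpha^6$ & $5\times10^{-12}$\\
DMP $+$ two Newton steps & 1 & 2 & $\alpha^8$ & $1.6\times10^{-15}$\\
Eq.~(\ref{eq:main}) & 2 & 0 & $\alpha^8s_{13}^2$ & $<5.5\times10^{-17}$\\
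\hline\hline
\end{tabular}
\caption{Error of $\widetilde m_3^2$ in units of $\Delta_*$ for the best-fit NMO
parameters, and the energy-dependent square roots and divisions needed to obtain
it. The first four errors are leading-order values at $\widehat A=1$, derived from
Eq.~(\ref{eq:e0}). The last is an upper bound valid for every $\widehat A$.}
\label{tab:comp}
\end{table}

The results are shown in Table~\ref{tab:comp}, on which three remarks should be
made.
\begin{itemize}
\item Eq.~(\ref{eq:main}) needs two square roots and six multiplications per
energy. Counting square roots and divisions together, it costs as much as one
Newton or Halley step from the DMP value. Its worst-case error is smaller than
theirs by factors of more than $10^8$ and $10^4$, respectively. It is also more
than twenty times smaller than the error after two Newton steps.

\item The comparison concerns the worst case over energies. As $\widehat A\to0$,
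the Newton-corrected errors vanish with a higher power of $\widehat A$ than ours.
Further iterations can of course reach any accuracy. They can also start from
$\lambda_\app$, and one step then gives the order $\alpha^{16}$ that takes three
steps from the DMP value.

\item The constants in Eqs.~(\ref{eq:const}) and (\ref{eq:b0}) must be computed
once for each set of vacuum parameters. We have not measured running times. Our
bounds refer to exact arithmetic, and a floating-point evaluation adds its own
rounding errors. To avoid cancellations for $b<0$, one should use
$y=2q'/(\sqrt{b^2+4q'}-b)$ and
$\lambda_\app-1=y\,(\ell+r_0/D)/(\ell+r/D)$, which follows from
Eq.~(\ref{eq:factor}).
\end{itemize}

\subsection{Parameter Mapping}

The effective angles $\widetilde\theta_{13}$ and $\widetilde\theta_{12}$ are given
by Eqs.~(\ref{eq:13}) and (\ref{eq:12}). Since
$\widetilde U_{\mu3}=\widetilde c_{13}K_{\mu3}$ and
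${\rm Im}(K_{\mu3}K_{\mu2}^*)=s_{23}c_{23}\sin\delta$, the remaining parameters
are
\begin{align}
\widetilde\Delta_{21}&=G\Delta_*\epsilon\;,\qquad
\widetilde\Delta_{31}=\tfrac12\,G\Delta_*\,(2\lambda-1+t+\epsilon)\;,\nonumber\\
\sin^2\widetilde\theta_{23}&=s_{23}^2+\cos2\theta_{23}\sin^2\psi
+\tfrac12\sin2\theta_{23}\sin2\psi\cos\delta\;,
\label{eq:map}\\
\widetilde{\cal J}&\equiv{\rm Im}\big(\widetilde U_{e2}\widetilde U_{\mu3}
\widetilde U_{e3}^*\widetilde U_{\mu2}^*\big)
=\frac{\widetilde c_{13}^{\,2}\sin2\zeta}{4\epsilon}\,\sin2\theta_{23}\sin\delta\;.
\nonumber
\end{align}
At $\lambda=\lambda_\app$ these are the exact effective parameters for the
potential $V'$. They therefore satisfy every density-independent identity exactly,
including the Naumov and Toshev relations~\cite{NT}. This mapping has an error of
${\cal O}(\alpha^8s_{13}^2)$ in the density, whereas the mapping of
Ref.~\cite{LZZZ} is truncated at second order in $\alpha$.

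\section{Summary}

We have obtained closed approximations to the three-flavor oscillation
probabilities in matter, together with a proof of their accuracy.
\begin{itemize}
\item One eigenvalue is given by the two nested square roots in
Eq.~(\ref{eq:main}). The probabilities and the effective parameters follow from
Eqs.~(\ref{eq:P}) and (\ref{eq:map}) without further approximation.

\item The whole error is equivalent to a relative change of the density by at most
$\kappa=p^4q$, which is below $3.4\times10^{-17}$ at the best fit. The error of
any probability is at most $\kappa|V|L/2$ at all energies, including both
resonances. The bound extends to layered media.

\item The formula needs no iteration, and its worst-case eigenvalue error is
smaller than that of NuFast with two Newton steps.
\end{itemize}
The construction relies on the standard potential, which acts on $\nu_e$ alone,
and on the small parameters in Eq.~(\ref{eq:domain}). We have not treated sterile
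neutrinos or nonstandard interactions.

\appendix

\section{Bounds on the constants}

We first bound $p$ and $q$. By Eq.~(\ref{eq:G}), the vector
$G(\cos2\omega,\sin2\omega)$ differs from $(c_{13}^2,0)$ by a vector of length at
most $|\alpha|$. In the region (\ref{eq:domain}) this gives
$0.93\le G\le c_{13}^2+|\alpha|$ and $\cos^2\omega>1/2$. Inserting
$\sin\omega=s_{13}\alpha_{\rm s}/(G\cos\omega)$ into Eq.~(\ref{eq:g}), we get
\begin{equation}
g_1=\frac{c_{13}\alpha_{\rm s}}{G}\Big(\cos\omega+\frac{s_{13}^2}{G\cos\omega}\Big)\;,
\qquad
g_2=\frac{c_{13}s_{13}}{G}\Big(\cos\omega-\frac{\alpha_{\rm s}^2}{G\cos\omega}\Big)\;.
\end{equation}
Since $0<|\alpha_{\rm s}|\le0.02$, we have $g_2>0$ and $0<|g_1|<0.0225$. Moreover,
$p+q=c_{13}^2(s_{13}^2+\alpha_{\rm s}^2)/G^2$. Finally, $f(\lambda_0)=x_0$ reads
$p/\lambda_0+q/(\lambda_0-1)=c_{13}^2/G$, and $c_{13}^2/G>0.96$. Thus
\begin{equation}
0<p<5.1\times10^{-4}\;,\qquad 0<q<0.036\;,\qquad \frac{q}{\lambda_0-1}>0.959\;.
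\label{eq:pq}
\end{equation}

We now prove Eq.~(\ref{eq:nbound}). Let $\langle a\rangle$ denote any number of
absolute value at most $a$, and put $n=1+q$, $h=qk$ and $m=(1-4q+q^2)/n$. Then
\begin{equation}
0<m<1\;,\qquad h<3.6\times10^{-5}\;,\qquad r_0=hk<10^{-3}h\;,\qquad
h^2=qr_0<0.036\,r_0\;.
\end{equation}
The numbers $d\equiv1-D=h-mr_0$ and $j\equiv1-D^2-r_0$ satisfy $0<d<h$ and
$0<j<2h$, with
\begin{equation}
\frac1D=1+d+\frac{d^2}{D}=1+h+\langle r_0\rangle\;,\qquad
j=2h-(2m+1)r_0-d^2=2h+\langle3.04\,r_0\rangle\;.
\end{equation}
Define $\gamma_1=n\sigma/q=n/(n-j)$, $\gamma_2=n(1-\sigma)$, $\gamma_3=B/(nk)$ and
$\gamma_4=z/h$. Using Eq.~(\ref{eq:const}), $p=n^2k$ and $1-m=q(5-q)/n$, we obtain
in turn
\begin{equation}
\begin{aligned}
\gamma_1&=1+\frac jn+\gamma_1\frac{j^2}{n^2}
=1+\frac{2h}{n}+\langle3.2\,r_0\rangle\;,\\
\gamma_2&=1-q(\gamma_1-1)=1-\frac{2qh}{n}+\langle0.12\,r_0\rangle\;,\\
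\gamma_3&=\frac{\gamma_2+2h/n}{D}=1+\frac{(3-q)h}{n}+\langle1.2\,r_0\rangle\;,\\
\gamma_4&=\frac{d+r_0+r_0d/D}{h}=1+\frac{(5-q)h}{n}+\langle1.01\,r_0\rangle\;.
\end{aligned}
\end{equation}
In particular,
\begin{equation}
0<\gamma_1-1<2.01h\;,\quad 0<1-\gamma_2<0.08h\;,\quad
0<\gamma_3-1<3.01h\;,\quad 0<\gamma_4-1<5.01h\;.
\end{equation}
Note also that $0<C<Br_0/D$. The four coefficients are bounded as follows.
\begin{itemize}
\item We have $n_2=h(\gamma_4-\gamma_1\gamma_3)$. Since
$(\gamma_1-1)(\gamma_3-1)<0.22\,r_0$, it follows that
$\gamma_1\gamma_3=1+(5-q)h/n+\langle4.7\,r_0\rangle$. Hence $|n_2|\le6hr_0$.

\item We have $n_3=r_0(\gamma_2\gamma_3\gamma_4-1)-\sigma C$. The bracket lies
between $-0.08h$ and $8.03h$, and
$0<\sigma C<h\gamma_1\gamma_3r_0/D<1.001\,hr_0$. Hence $|n_3|\le8.1\,hr_0$.

\item Since $z<D$, we have $0<zC<r_0B$. Hence
$|n_4|<(1-\sigma)Br_0=\gamma_2\gamma_3kr_0<1.001\,kr_0$.

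\item Similarly, $|n_5|<1.001\,kr_0^2/D<10^{-7}kr_0$.
\end{itemize}
As $hr_0=q^2k^3$ and $kr_0=qk^3$, this is Eq.~(\ref{eq:nbound}).

\section{Bound on the shift of the potential}

From Eqs.~(\ref{eq:nbound}) and (\ref{eq:pq}) and $k<p$, we have
$p|n_i|\le\kappa a_i$ with
\begin{equation}
(a_2,a_3,a_4,a_5)=(0.216,\;0.292,\;1.001,\;10^{-7})\;.
\end{equation}
Let $T(u)=\kappa\sum_ia_iu^i$, so that $T\le uT'/2$. For $0<u<1/D$ we have
$Q_1>1$, and also $Q_2>1$ because $z>r_0/D$. In addition,
\begin{equation}
\Big|\frac{{\rm d}}{{\rm d}u}\ln(Q_1Q_2)\Big|\le B+\frac{2C}{D}+z<10^{-3}\;.
\end{equation}
Eq.~(\ref{eq:R}) then gives $|{\rm d}R/{\rm d}u|\le T'+10^{-3}T\le1.001\,T'$, and
therefore
\begin{equation}
|R(\ell)-R(\ell_0)|\le1.001\,\big|T(1/\ell)-T(1/\ell_0)\big|\;.
\label{eq:RT}
\end{equation}
The right-hand side is at most $1.001\,T(1/D)<1.6\,\kappa$. By
Eq.~(\ref{eq:shift}), the left-hand side equals $|f(\lambda_\app)-f(\lambda)|$.
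Since $f'>1$, this proves the second inequality in Eq.~(\ref{eq:bound}).

For the first inequality, put $v=D/\ell$ and $v_0=D/\ell_0$, both in $(0,1)$. Then
\begin{equation}
|v^i-v_0^i|\le|v-v_0|\,\frac{1-v^i}{1-v}\;,\qquad
|v-v_0|\le\frac{v}{D}\,|\ell-\ell_0|\;.
\end{equation}
With $1.001/D^6<1.002$, Eq.~(\ref{eq:RT}) becomes
\begin{equation}
|R(\ell)-R(\ell_0)|\le1.002\,\kappa\,\frac{|\ell-\ell_0|}{1-v}
\sum_ia_i\,v(1-v^i)\;.
\label{eq:up}
\end{equation}
On the other hand, Eq.~(\ref{eq:pf}) shows that $\Phi$ is the sum of $\ell$,
$-\bar qD^2/(\ell-D)$ and other increasing functions. Eqs.~(\ref{eq:pf}) and
(\ref{eq:pq}) also give $\bar qD^2/(\ell_0-D)>0.959-\bar qr_0/D>0.95$. Hence
\begin{equation}
|\Phi(\ell)-\Phi(\ell_0)|\ge|\ell-\ell_0|\Big(1+\frac{0.95}{\ell-D}\Big)
\ge0.95\,\frac{|\ell-\ell_0|}{1-v}\;.
\label{eq:low}
\end{equation}
The maximum of $v(1-v^i)$ on $(0,1)$ is $i\,(i+1)^{-1-1/i}$, which is below
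$0.385$, $0.473$, $0.535$ and $1$ for $i=2,3,4,5$. The sum in Eq.~(\ref{eq:up}) is
thus below $0.757$. Combining Eqs.~(\ref{eq:shift}), (\ref{eq:up}) and
(\ref{eq:low}), we arrive at
\begin{equation}
|\widehat A'-\widehat A|\le\frac{1.002\times0.757}{0.95}\,\kappa\,|\widehat A|
\le\kappa\,|\widehat A|\;,
\end{equation}
which completes the proof of Eq.~(\ref{eq:bound}).

\section{Bound on the probabilities}

Consider two potential profiles $V(l)$ and $V'(l)$ on $0\le l\le L$, and let
${\cal I}=\int_0^L|V'-V|\,{\rm d}l$. For $0\le s\le1$, let $S_s(l_2,l_1)$ be the
evolution matrix when the Hamiltonian for $V$ is supplemented by $s(V'-V)\,\Xi$,
where $\Xi={\rm diag}(1,-1,-1)/2$. Up to a phase, $S_1$ is the evolution matrix
for $V'$.

By first-order perturbation theory in $s$, the final state
$\chi=S_s(L,0)|\nu_\alpha\rangle$ obeys
\begin{equation}
\frac{{\rm d}\chi}{{\rm d}s}=-\ii\,\Omega\chi\;,\qquad
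\Omega=\int_0^L(V'-V)\,S_s(L,l)\,\Xi\,S_s^\dagger(L,l)\,{\rm d}l\;.
\end{equation}
The matrix $\Omega$ is Hermitian, with operator norm $\|\Omega\|\le{\cal I}/2$.
Thus $\sqrt P=|\chi_\beta|$ changes by at most ${\cal I}/2$ between $s=0$ and
$s=1$.

Next, write $\chi=\chi_\beta|\nu_\beta\rangle+\chi_\perp$. Since
$\Omega_{\beta\beta}$ is real,
\begin{equation}
\Big|\frac{{\rm d}P}{{\rm d}s}\Big|
=2\,\big|{\rm Im}\big[\chi_\beta^*(\Omega\chi_\perp)_\beta\big]\big|
\le2\|\Omega\|\sqrt{P(1-P)}\le\frac{\cal I}{2}\;.
\end{equation}
So $P$ also changes by at most ${\cal I}/2$. Applying Eq.~(\ref{eq:bound}) in each
layer gives ${\cal I}\le\kappa\int|V|\,{\rm d}l$. This proves Eq.~(\ref{eq:dP})
and its extension to layered media.

\end{document}
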